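\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\zs}{\mathbb{Z}}
\newcommand{\rs}{\mathbb{R}}
\newcommand{\cs}{\mathbb{C}}
\newcommand{\ps}{\mathbb{P}^1}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\par\medbreak}

\newtheorem{Theorem}{Theorem}
\newtheorem{Propo}[Theorem]{Proposition}
\newtheorem{Coro}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title{\bf Walks on the slit plane: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\St$ be a finite subset of $\zs^2$, not contained in a half-plane. We consider walks with steps in $\St$ that leave the origin and never come back to the half-line $\cH=\{(k,0):k\le0\}$. Bousquet-M\'elou proved in 2001 that their generating function is algebraic when the walks cannot jump over the $x$-axis, and conjectured the converse. Rubey confirmed this for certain Cartesian products $\St$.

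We prove the conjecture for all sets of steps and all positive weights, in a strong form. As soon as the axis can be jumped over, no specialization $S(\xi,\eta;t)$ of the complete generating function is D-finite, and the series counting walks with a given endpoint are all transcendental. We also determine exactly which of the latter are D-finite: those with an endpoint on the axis, and one explicit exceptional family.
\end{abstract}

\section{Introduction}

Fix a finite set $\St\subset\zs^2$ of steps, and give each step $(i,j)$ a weight $w_{i,j}>0$. Plain enumeration is the case $w_{i,j}=1$. We call $j$ the {\em height} of the step $(i,j)$. A {\em walk on the slit plane} starts at $(0,0)$, takes its steps in $\St$, and has no vertex but its first on $\cH=\{(k,0):k\le0\}$. Its edges may cross $\cH$. The weight of a walk is the product of the weights of its steps. Let $S_{i,j}(t)$ be the length generating function of the walks on the slit plane that end at $(i,j)$, and put
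$$
S_j(x;t)=\sum_i S_{i,j}(t)x^i,\qquad S(x,y;t)=\sum_j S_j(x;t)y^j .
$$
Finally, let $L(t)$ count {\em loops}: walks from the origin to itself that have no vertex $(k,0)$ with $k<0$.

Bousquet-M\'elou and Schaeffer~\cite{BMS} discovered that $S(x,y;t)$ and all the $S_{i,j}(t)$ are algebraic on the square lattice. Bousquet-M\'elou~\cite{BM} then solved the model for an arbitrary set $\St$. She proved that these series are algebraic whenever all nonzero heights have the same absolute value, that is, whenever the $x$-axis cannot be crossed without being visited. She showed that algebraicity fails for the sets $\{-1,1\}\times\{-1,k\}$, $k\ge2$. She conjectured that, degenerate sets apart, it fails whenever the axis can be jumped over, and she asked for a classification of all sets of steps~\cite[Section~9.1]{BM}.

The best result towards this conjecture that we know of is due to Rubey~\cite{Ru}. He proved the transcendence of $S_{i,0}(t)$, $L(t)$, $S_0(1;t)$ and $S(1,1;t)$, and indicated that the last three are not D-finite, when $\St$ is a Cartesian product whose heights have gcd~$1$ and are all at least $-2$. Here we remove every restriction on $\St$, and treat every endpoint. Throughout, a {\em half-plane} is closed and has the origin on its boundary.

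\begin{Theorem}[The classification]\label{main}
Assume that $\St$ is not contained in a half-plane, and that its nonzero heights do not all have the same absolute value. Let $\Lambda$ be the lattice generated by $\St$. The following holds for any positive weights.
\begin{enumerate}
\item None of the series $L(t)$, $S_0(\xi;t)$ and $S(\xi,\eta;t)$, for $\xi,\eta\in\cs\setminus\{0\}$, is D-finite.
\item For every $(i,j)\in\Lambda\setminus\cH$, the series $S_{i,j}(t)$ is transcendental.
\item For $(i,j)\in\Lambda\setminus\cH$, the series $S_{i,j}(t)$ is D-finite if and only if either $j=0$, or the following three conditions are met: there are only two nonzero heights; there is exactly one step of height $-j$, say $(a,-j)$; and $i+a>0$.
\end{enumerate}
\end{Theorem}

The sets excluded from the theorem give an algebraic series $S(x,y;t)$ (see Section~\ref{sec-facto}). Hence the conjecture holds, with no intermediate D-finite case.

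\begin{Coro}\label{conj}
For any finite set of positively weighted steps, the following are equivalent:
\begin{itemize}
\item $S(x,y;t)$ is algebraic;
\item $S(1,1;t)$ is D-finite;
\item $\St$ lies in a half-plane, or its nonzero heights all have the same absolute value.
\end{itemize}
\end{Coro}

Part~1 of the theorem cannot be strengthened to differential transcendence, since the series it deals with have D-finite logarithms~\cite[Theorem~12]{BM}.

\medskip
The paper is arranged as follows. Section~\ref{sec-prelim} recalls the solution of the model and normalizes the steps. In Section~\ref{sec-local} we expand $\log S_0$ at its dominant singularity, and find a term $\eps\log\eps$. Both~\cite{BM} and~\cite{Ru} look for the trace of such a term in the asymptotics of the coefficients. It is governed by a constant whose non-vanishing Rubey left open. We observe that this constant is positive for a probabilistic reason, which is essentially a result of Uchiyama~\cite{Uc} on one-dimensional walks.

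Section~\ref{sec-free} proves Part~1. The local expansion settles all values of $\xi$ but one. That value is unfortunately $\xi=1$ when the steps have zero drift. In~\cite{BM} it is handled by the symmetry $x\leftrightarrow1/x$ of the examples. In general we need a global argument, which follows an integral along a family of ovals from the singularity down to $t=0$.

Section~\ref{sec-point} proves Parts~2 and~3. There, Runge's theorem turns D-finiteness into a rigid identity, and a sign argument at $t=0$ shows that this identity holds only in the exceptional family. We end with examples and open questions.

\section{Preliminaries}\label{sec-prelim}

\subsection{The factorization of bilateral walks}\label{sec-facto}
Write
$$
P(x,y)=\sum_{(i,j)\in\St}w_{i,j}x^iy^j=\sum_kA_k(x)y^k,\qquad K=1-tP,\qquad G_j(x;t)=[y^j]\frac1K .
$$
The series $G_j$ counts unconstrained walks ending at height $j$, and is algebraic. In particular $B=G_0$ counts {\em bilateral} walks.

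\begin{Propo}[{\cite[Propositions~8 and~9, Theorem~12]{BM}}]\label{facto}
Let $\ell_i(t)=[x^i]\log B(x;t)$. Then
$$
L=\exp\ell_0,\qquad S_0=\exp\sum_{i\ge1}\ell_ix^i,\qquad S=\frac{S_0}{KB}.
$$
The series $S_{i,0}(t)$ are D-finite.
\end{Propo}

We shall also use
$$
N(x;t)=\frac{S_0}{B}=\exp\Big(-\sum_{i\le0}\ell_ix^i\Big),\qquad\hbox{so that}\qquad S_j=G_jN\quad\hbox{and}\quad N(\infty;t)=\frac1{L(t)}.
$$

If the nonzero heights all have the same absolute value, then $S$ and the $S_{i,j}$ are algebraic by~\cite[Theorems~17 and~18]{BM}. These results and Proposition~\ref{facto} are stated in~\cite{BM} for unit weights, but their proofs do not depend on the weights.

The series $S$ is also algebraic if $\St$ lies in a half-plane. If the half-plane is bounded by the $x$-axis, then $B=1/(1-tA_0)$, and $S_0$ is algebraic by~\cite[Proposition~13]{BM}. Otherwise the exponents of $x$ in $B$ are all nonnegative or all nonpositive, and $S_0$ equals $B(x;t)/B(0;t)$ or $1$. Thus Corollary~\ref{conj} follows from Theorem~\ref{main}.

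\subsection{Normalizing the steps}
From now on, the hypotheses of Theorem~\ref{main} are in force. The origin is interior to the convex hull of $\St$, so every point of $\Lambda$ is a sum of steps. We make two reductions, neither of which affects the statement of the theorem.

First, choose a basis of $\Lambda$ whose first vector lies on the positive $x$-axis and whose second vector has positive height. In this basis, $\Lambda=\zs^2$ and $\cH$ is unchanged. The heights now have gcd~$1$. We denote the smallest and the largest by $-c$ and $d$. Then
$$
c\ge1,\qquad d\ge1,\qquad (c,d)\ne(1,1).
$$

Second, the function $P(e^{s},e^{s'})$ is proper on $\rs^2$ and has a positive definite Hessian. Rescaling $x$, $y$ and $t$, we may assume that it reaches its minimum at $x=y=1$ and that $P(1,1)=1$. The weights then form a centred probability distribution.

For $|x|=|y|=1$ and $|t|\le1$ we have $\Re(1/K)\ge1/2$ wherever $K\ne0$. Hence, for $|t|<1$, the functions $G_j$ and $\log B$ are analytic near the circle $|x|=1$. Moreover $S_0$ is analytic and nonzero on $|x|\le1$, and so is $N$ on $1\le|x|\le\infty$. By Cauchy's formula,
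\begin{equation}\label{cauchy}
\frac1{2\pi\ii}\oint_{|x|=1}\frac{\xi}{x-\xi}\,\log B(x;t)\,\frac{dx}x=
\begin{cases}\log S_0(\xi;t)&\hbox{if }|\xi|<1,\\ \log N(\xi;t)&\hbox{if }1<|\xi|\le\infty.\end{cases}
\end{equation}
Since $\St$ generates $\zs^2$, the only point of the torus $|x|=|y|=1$ where $P=1$ is $(1,1)$. Therefore $G_j$ and $\log B$ are also analytic at every point $(x,t)=(x,1)$ with $|x|=1$ and $x\ne1$.

\subsection{A criterion for non-D-finiteness}
A series is D-finite if it satisfies a nontrivial linear differential equation with polynomial coefficients. This property is preserved under multiplication by an algebraic series. Near $t=1$ we use the local variable
$$
\eps=1/t-1 .
$$
The next lemma is an instance of the familiar principle that D-finite functions have few possible types of singularity (see for instance~\cite{FGS}).

\begin{Lemma}\label{crit}
Let $F=\eps^{\gamma}\exp\big(\Phi(\sqrt\eps)+\rho(\eps)\log\eps\big)$, where $\Phi$ and $\rho$ are analytic at $0$. If $\rho$ is not constant, then $F$ is not D-finite.
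\end{Lemma}
\proof Turning $2n$ times around $\eps=0$ multiplies $F$ by $e^{4\pi\ii n(\gamma+\rho(\eps))}$. The powers of a nonconstant analytic function are linearly independent. So the continuations of $F$ span a space of infinite dimension. \qed

\section{Bilateral walks near the critical point}\label{sec-local}

\subsection{The roots of the kernel}
For $x>0$, let $\lambda(x)=\min_{y>0}P(x,y)$. As a function of $\log x$, it is analytic and proper, has a positive second derivative, and has minimum $\lambda(1)=1$. Let
$$
\cD=\{(x,t):\ x>0,\ 0<t<1/\lambda(x)\}.
$$
For $0<t<1$, the section of $\cD$ is an interval $(x_-(t),x_+(t))$ containing $1$.

For $(x,t)\in\cD$, the kernel $K$ has two positive roots $Y_-<Y_+$. By the triangle inequality, and because the heights have gcd~$1$, it has no other root with $Y_-\le|y|\le Y_+$. The residues of $dy/(yK)$ at these roots are
$$
r_\pm=-\frac{1}{t\,Y_\pm P_y(x,Y_\pm)}=t\,\frac{\partial}{\partial t}\log Y_\pm ,\qquad r_->0>r_+ .
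$$
Now $G_j$ is the integral of $y^{-j-1}dy/(2\pi\ii K)$ over a circle separating $Y_-$ from $Y_+$. As in~\cite{BF}, we shrink this circle and obtain
$$
G_j=r_-Y_-^{-j}+R_j ,
$$
where $R_j$ is the same integral over a circle of radius slightly less than $Y_-$. When $t\lambda(x)=1$, the two roots merge and there is still no other root with the same modulus. So $R_j$ is analytic at these boundary points of $\cD$ too. Exchanging the two roots in $B$ gives the algebraic function
$$
B^*=r_++R_0=B-r_-+r_+ ,
$$
which is analytic on $\cD$.

By the Morse lemma, we can write near $(x,y)=(1,1)$
$$
P(x,y)=1+u^2+z^2,\qquad \lambda(x)=1+u^2,
$$
where $u=u(x)$ and $z=z(x,y)$ are real analytic, $\omega:=u'(1)>0$ and $z_y(1,1)>0$. Then $K=t(D-z^2)$ with
$$
D=\eps-u^2 .
$$
For fixed $x$, write $y^{-j-1}dy=\psi_j(x,z)\,dz$. Then $r_\mp Y_\mp^{-j}=\pm\psi_j(x,\mp\sqrt D)/(2t\sqrt D)$. Separating the odd and even parts in $\sqrt D$, we get
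\begin{equation}\label{local}
G_j=\frac{a_j}{\sqrt D}+b_j,\qquad B^*=-\frac{a_0}{\sqrt D}+b_0,\qquad
\frac{2a_j}{\sqrt D}=r_-Y_-^{-j}-r_+Y_+^{-j}.
\end{equation}
Here $a_j$ and $b_j$ are analytic at $(x,t)=(1,1)$, and $a_0(1,1)>0$. On a small fixed arc of the unit circle around $x=1$, we have $\Re D>0$ for $\eps>0$. The formula for $G_j$ extends to this arc by analytic continuation.

\subsection{A positive constant}

\begin{Lemma}\label{positive}
On $\cD$ we have $|B^*|\le B$. Moreover, the constant $h=b_0(1,1)/a_0(1,1)$ is positive.
\end{Lemma}

The number $b_0(1,1)$ is the constant considered by Rubey. Up to a positive factor, it is the sum of the constants $C^+$ and $C^-$ of~\cite[Section~2.1]{Uc}. The proof below is a variant of Uchiyama's overshoot argument.

\medskip
\proof Fix $(x,t)\in\cD$. The numbers $tA_k(x)Y_-^k$ sum to $1$, and define a random walk $(Z_n)$ on $\zs$ with negative drift. Let $\pi_j$ be the probability that this walk, started at $j$, ever visits $0$. The expected number of visits is $\pi_jB=G_{-j}Y_-^{-j}$. This tends to $r_-$ as $j\to+\infty$, because $R_{-j}Y_-^{-j}$ tends to $0$. Hence
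$$
r_-=B\lim_{j\to+\infty}\pi_j\le B .
$$
Changing $y$ into $1/y$ gives $-r_+\le B$. Thus $-B\le B^*<B$.

Now take $x=1$ and $t$ close to $1$. By symmetry we may assume $c\ge2$. The process $(Y_+/Y_-)^{Z_n}$ is a positive martingale, so $\pi_j\le Y_-/Y_+$ for $j<0$. Started at $j>c$, the walk enters $[1,c]$ almost surely before it enters $(-\infty,0]$. From any point of $[1,c]$ it can reach $1$ while remaining positive: take any path to $1$ and perform its up steps first. From $1$ it can jump to $1-c<0$. These finitely many paths have probability at least some $\theta>0$, uniformly for $t$ near $1$. Hence $1-\pi_j\ge\theta(1-Y_-/Y_+)$ for $j>c$, and
$$
2b_0=B+B^*=(B-r_-)+(B+r_+)\ \ge\ \theta B\,(1-Y_-/Y_+).
$$
As $t\to1$, $B$ has order $\eps^{-1/2}$ and $Y_+-Y_-$ has order $\eps^{1/2}$. So the right-hand side has a positive limit. \qed

We set
$$
g(x,t)=\log\frac{B}{|B^*|}\ \ge0 .
$$
By~\eqref{local}, there are functions $E_0$ and $E_1$, analytic at $(1,1)$, such that
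\begin{equation}\label{logB}
\log B=-\tfrac12\log D+E_0+E_1\sqrt D,\qquad g=2E_1\sqrt D,\qquad E_1(1,1)=h .
\end{equation}

\subsection{The canonical factors}

\begin{Lemma}\label{integrals}
Let $f(u,\eps)$ be analytic near $\{|u|\le3\delta\}\times\{0\}$. For small $\eps>0$,
\begin{align*}
\frac1{2\pi\ii}\int_{-\ii\delta}^{\ii\delta}f\log D\,du&=\Phi_1(\sqrt\eps),\\
\frac1{2\pi\ii}\int_{-\ii\delta}^{\ii\delta}f\sqrt D\,du&=\Phi_2(\eps)-\frac{\log\eps}{2\pi^2}\int_{-\sqrt\eps}^{\sqrt\eps}f\sqrt D\,du ,
\end{align*}
where $\Phi_1$ and $\Phi_2$ are analytic at $0$, and $\Phi_1'(0)=f(0,0)$. The last integral is analytic in $\eps$ and equals $\frac\pi2f(0,0)\,\eps+O(\eps^2)$. Analytic dependence of $f$ on a parameter is inherited by all these functions.
\end{Lemma}
\proof Write $\log D=\log(\sqrt\eps-u)+\log(\sqrt\eps+u)$. Move the path to the left half of the circle $|u|=\delta$ for the first term, and to its right half for the second. Both integrals are then analytic in $\sqrt\eps$. The derivative of their sum at $0$ is $\frac1{2\pi\ii}\oint f(u,0)\,du/u=f(0,0)$.

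For the second formula, put $u=\ii(\zeta-\eps/\zeta)/2$. Then $\sqrt D=(\zeta+\eps/\zeta)/2$, and the left-hand side becomes
$$
\frac1{2\pi}\int_{\eps/\zeta_0}^{\zeta_0}fD\,\frac{d\zeta}\zeta,\qquad \zeta_0=\delta+\sqrt{\delta^2+\eps}.
$$
Expand $fD=\sum_{m,n\ge0}f_{m,n}(\eps)\zeta^m(\eps/\zeta)^n$. This series converges normally for $|\zeta|,|\eps/\zeta|\le3\delta$. The terms with $m\ne n$ contribute a function analytic in $\eps$. The others contribute $\frac1{2\pi}\log(\zeta_0^2/\eps)\sum_nf_{n,n}(\eps)\eps^n$. This last sum is the mean of $fD$ over $|\zeta|=\sqrt\eps$, which equals $\frac1\pi\int_{-\sqrt\eps}^{\sqrt\eps}f\sqrt D\,du$. \qed

Define
\begin{gather*}
\Theta=\sqrt\eps+\frac h{2\pi}\,\eps\log\eps,\\
\rho(\xi,\eps)=-\frac1{4\pi^2}\int_{x_-}^{x_+}g(x,t)\,\frac{\xi\,dx}{x(x-\xi)},\qquad
J(t)=\pv\int_{x_-}^{x_+}g(x,t)\,\frac{dx}{x(x-1)} ,
\end{gather*}
where p.v.\ denotes the Cauchy principal value.

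\begin{Propo}\label{factors}
{\em (a)} Let $\xi$ range over a compact subset of $\ps\setminus\{1\}$. Then $\rho$ is analytic in $(\xi,\eps)$ for small $\eps$, and
\begin{equation}\label{rho}
\rho(\xi,\eps)=-\frac h{4\pi\omega}\,\frac{\xi}{1-\xi}\,\eps+O(\eps^2).
\end{equation}
The functions $\log S_0(\xi;t)$, for $|\xi|\le1$, and $\log N(\xi;t)$, for $|\xi|\ge1$, are each of the form
\begin{equation}\label{form}
\Phi(\xi,\sqrt\eps)+\rho(\xi,\eps)\log\eps\ =\ \Phi(\xi,0)-\frac1{2\omega}\,\frac\xi{1-\xi}\,\Theta+O(\eps),
\end{equation}
with $\Phi$ analytic.

{\em (b)} The function $J$ is analytic at $t=1$ and vanishes there. For some analytic function $\Phi$,
$$
S_0(1;t)=\eps^{-1/4}\exp\Big(\Phi(\sqrt\eps)-\frac{J(t)}{4\pi^2}\log\eps\Big).
$$
In particular, $N(1;t)=S_0(1;t)/B(1;t)$ tends to $0$ as $t\to1$.
\end{Propo}
\proof (a) Start from~\eqref{cauchy}, indenting the contour around $\xi$ if $\xi$ is on or near the unit circle. Near $x=1$, deform the contour slightly so that it follows the segment $u\in[-\ii\delta,\ii\delta]$, with $\delta$ small. The rest of the contour contributes a function analytic at $t=1$. On the segment, insert~\eqref{logB} and apply Lemma~\ref{integrals}. At $u=0$ the form $\xi\,dx/(x(x-\xi))$ equals $\frac{\xi}{\omega(1-\xi)}\,du$, which gives the stated coefficients.

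(b) Letting $\xi$ tend to $1$ from inside the unit disc gives
$$
\log S_0(1;t)=\frac12\log B(1;t)+\frac1{2\pi\ii}\ \pv\oint\log B\ \frac{dx}{x(x-1)} .
$$
By~\eqref{local}, the first term is $-\frac14\log\eps$ plus an analytic function of $\sqrt\eps$. On the segment, each of the three terms of~\eqref{logB} gives a form $f(u,\eps)\,du/u$, with $f$ analytic, multiplied by $\log D$, $1$ or $\sqrt D$. Since $D$ is even in $u$, subtracting $f(0,\eps)$ from $f$ changes no principal value, either on $[-\ii\delta,\ii\delta]$ or on $[-\sqrt\eps,\sqrt\eps]$. Now apply Lemma~\ref{integrals} to $(f-f(0,\eps))/u$. \qed

\section{Walks with a free endpoint}\label{sec-free}

This section proves Part~1 of Theorem~\ref{main}. The series $S_0(\xi;t)$, $N(\xi;t)$ and $S(\xi,\eta;t)$ differ by nonzero algebraic factors, so it is enough to treat one of them.

\subsection{All values of $\xi$ but one}
Let $\xi\notin\{0,1\}$. Since $h>0$, formula~\eqref{rho} shows that $\rho(\xi,\eps)$ is not constant in $\eps$. By Proposition~\ref{factors}(a) and Lemma~\ref{crit}, the series $S_0(\xi;t)$ is not D-finite if $|\xi|\le1$, and $N(\xi;t)$ is not D-finite if $|\xi|\ge1$. The same argument applies to $L=1/N(\infty;t)$.

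\subsection{The critical value $\xi=1$}
By Proposition~\ref{factors}(b) and Lemma~\ref{crit}, it remains to show that $J$ does not vanish identically near $t=1$. Its integrand changes sign, so positivity gives no local information. Instead we look at $t\to0$. The next two lemmas together complete the proof of Part~1.

\begin{Lemma}\label{bounded}
If $J$ vanishes identically near $t=1$, then $J(t)$ remains bounded as $t\to0$.
\end{Lemma}
\proof For $0<t<1$, the equation $tP(x,y)=1$ defines an oval $O_t$ in $\rs_{>0}^2$. It is strictly convex in the coordinates $(\log x,\log y)$ and surrounds their origin. Let $\varphi$ be the polar angle in these coordinates. Then $(\varphi,t)$ are real analytic coordinates on $\Omega=\rs_{>0}^2\setminus\{(1,1)\}$. Put
$$
\widehat B=R_0(x;1/P)-\frac{P}{yP_y},\qquad f=1-\frac1x .
$$
These are algebraic functions of $(x,y)$, meromorphic in a complex neighbourhood of $\Omega$. The function $\widehat B$ equals $B$ on the lower arc of $O_t$ and $B^*$ on the upper arc. So neither $\widehat B$ nor $f$ is identically $0$ or $\infty$ on an oval, and
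$$
J(t)=\pv\oint_{O_t}\log|\widehat B|\ d\log|f| .
$$

The zeros and poles of $\widehat B$ and $f$ lie on an algebraic curve $\Sigma$. Call $t$ {\em regular} if $B^*(1;t)\ne0$ and the complex curve $tP=1$ meets $\Sigma$ only at smooth points of $\Sigma$, and transversally. All but finitely many $t\in(0,1)$ are regular. Near a regular $t$, each zero or pole, real or complex, lies on an analytic branch $\varphi=\varphi_k(t)$. Along this branch,
$$
\widehat B=(\varphi-\varphi_k(t))^mU,\qquad f=(\varphi-\varphi_k(t))^nV,
$$
with $m,n\in\zs$ and with $U$, $V$ analytic and nonzero. Define $F$ by
$$
d\log\widehat B\wedge d\log f=F\,dt\wedge d\varphi .
$$
The local forms show that $F$ has at most a simple pole at $\varphi_k(t)$, with residue $Q_k'/Q_k$, where $Q_k(t)$ is the value of $\widehat B^n/f^m$ at that point. (This is the classical tame symbol, up to sign.) The function $Q_k$ is algebraic.

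We claim that, for regular $t$,
\begin{equation}\label{Jprime}
J'(t)=\pv\int_0^{2\pi}F\,d\varphi .
\end{equation}
Both sides are invariant under smooth $t$-dependent reparametrizations of the ovals. So we may assume that the real points $\varphi_k$ do not move with $t$. Then $\partial_t\log|\widehat B|$ and $\partial_t\log|f|$ are smooth. Differentiating under the integral sign and integrating by parts gives~\eqref{Jprime}.

Let $\cM$ be the set of functions $\pi\ii\,Q'/Q$, with $Q(t)$ algebraic and nonzero. It is an additive group, stable under analytic continuation. Take any $t_0\in(0,1)$, regular or not. Choose a small $\delta>0$ such that, for $t=t_0$, the functions $\widehat B$ and $f$ are analytic and nonzero on the line $\Im\varphi=\delta$. The integral $\Pi(t)$ of $F\,d\varphi$ over one period of this line is analytic near $t_0$. For regular $t$ near $t_0$, the residue theorem and~\eqref{Jprime} give
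$$
J'-\Pi=2\pi\ii\sum_{0<\Im\varphi_k<\delta}\frac{Q_k'}{Q_k}+\pi\ii\sum_{\Im\varphi_k=0}\frac{Q_k'}{Q_k}.
$$
Thus $J'$ is analytic at regular points, and $J'-\Pi\in\cM$ on each side of $t_0$. If $J'\in\cM$ to the right of $t_0$, then $\Pi\in\cM$, and hence $J'\in\cM$ to the left of $t_0$.

By assumption $J'=0\in\cM$ near $t=1$. After crossing the finitely many non-regular values, we find that $J'=\pi\ii\,Q'/Q$ on some interval $(0,t_1)$, with $Q$ algebraic. Since $J$ is real, $J=-\pi\arg Q+{\rm const}$ on this interval. This is bounded as $t\to0$, because $Q$ has a Puiseux expansion. \qed

\begin{Lemma}\label{unbounded}
We have $J(t)\to-\infty$ as $t\to0$.
\end{Lemma}
\proof Let $T=\log(1/t)$ and $\kappa=1-1/c-1/d$. Since $(c,d)\ne(1,1)$, we have $|\kappa|<1$. The letter $C$ denotes large constants, and $t$ is small. We begin with two estimates.

First, for small enough $\nu>0$,
\begin{equation}\label{bulk}
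B^*/B=\kappa+O(t^\nu)\qquad\hbox{uniformly for }t^\nu\le x\le t^{-\nu}.
\end{equation}
Indeed, let $I$ bound the absolute values of the abscissas of the steps. In this range of $x$, every nonzero $A_k(x)$ lies between $C^{-1}t^{I\nu}$ and $Ct^{-I\nu}$. So $tP(x,y)=O(t^{1/2-I\nu})$ for $t^{1/(2c)}\le y\le t^{-1/(2d)}$. It follows that $(x,t)\in\cD$, that $Y_-<t^{1/(2c)}$, and that $1\le B\le1/(1-tP(x,1))=1+O(t^\nu)$. Moreover
$$
\frac1{r_-}=-\frac{\sum_kkA_kY_-^k}{\sum_kA_kY_-^k}=c+O(t^{1/(2c)-2I\nu})=c+O(t^\nu).
$$
In the same way $1/r_+=-d+O(t^\nu)$, and~\eqref{bulk} follows.

Second, the function $B^*/B$ is algebraic, not identically zero, and bounded by $1$ on $\cD$. Let $p(x,t)$ be the constant term of its minimal polynomial. Then $|p(x,t)|\le Cx^C|B^*/B|$ for $x\ge1/2$. Factoring $p$ as a polynomial in $x$, with roots $z_l(t)$, gives
\begin{equation}\label{tail}
0\le g(x,t)\le C(T+\log^+x)+\sum_l\log^+\frac1{|x-z_l(t)|}\qquad\hbox{for }1/2\le x<x_+ .
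\end{equation}
Each term of the sum has integral at most $2$ over $\rs$.

We now cut the integral $J$ at $x=1/2$ and $x=2$.

{\em The interval $(x_-,1/2)$.} The integrand is nonpositive, so the contribution is at most $-\int_{t^\nu}^{1/2}g\,dx/x$. By~\eqref{bulk}, this is at most $-T/C$ if $\kappa\ne0$, and at most $-T^2/C$ if $\kappa=0$.

{\em The interval $(2,x_+)$.} By~\eqref{tail} the contribution is $O(T)$, and that of $(t^{-\nu},x_+)$ is $O(Tt^\nu)$. If $\kappa\ne0$, then $g$ is bounded on $(2,t^{-\nu})$, so the whole contribution is $O(1)$.

{\em The interval $[1/2,2]$.} By the implicit function theorem, $B^*/B$ is analytic in $(x,s)$ near $[1/2,2]\times\{0\}$, where $s=t^{1/(cd)}$. If $\kappa\ne0$, then so is $g$, and the principal value is $O(1)$. Suppose $\kappa=0$. By Weierstrass preparation, near $x=1$ the function $B^*/B$ is the product of a power of $s$, a unit, and finitely many factors $x-1-z$ with $z=z(s)\in\cs$. For any $z$ and $\delta$,
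$$
\Big|\,\pv\int_{-\delta}^{\delta}\log|v-z|\,\frac{dv}v\Big|\le\int_0^\infty\Big|\log\Big|\frac{v-1}{v+1}\Big|\Big|\,\frac{dv}v<\infty .
$$
Hence $\pv\int_{1-\delta}^{1+\delta}g\,dx/(x-1)=O(1)$ for a small fixed $\delta$. The rest of the contribution of $[1/2,2]$ is $O(T)$ by~\eqref{tail}.

Altogether, $J\le-T/C+O(1)$ if $\kappa\ne0$, and $J\le-T^2/C+O(T)$ if $\kappa=0$. \qed

\section{Walks ending at a prescribed position}\label{sec-point}

Fix $(i,j)\in\zs^2\setminus\cH$. By~\eqref{local}, near $(x,t)=(1,1)$ we have
\begin{equation}\label{split}
G_j=\alpha B+\beta,\qquad\hbox{and hence}\qquad S_j=\alpha S_0+\beta N ,
\end{equation}
where $\alpha=a_j/a_0$ and $\beta=b_j-\alpha b_0$ are analytic at $(1,1)$. This decomposition is unique, because $B$ is not meromorphic at that point. For small heights, a splitting of this kind is used in~\cite[Section~3]{BMS}, with $\alpha$ and $\beta$ rational. In general they are only algebraic. The formula
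\begin{equation}\label{alpha}
\alpha=\frac{r_-Y_-^{-j}-r_+Y_+^{-j}}{r_--r_+}
\end{equation}
continues $\alpha$ analytically to all of $\cD$.

Let $\Delta$ be a small open disc centred at $x=1$, such that $\alpha$ and $\beta$ are analytic on its closure for $t$ near $1$. Let $X=\ps\setminus\Delta$. Denote by $\Gamma_0$ the arc of the unit circle lying in $X$, oriented counterclockwise. Denote by $\Gamma_-$ and $\Gamma_+$ the arcs of $\partial\Delta$ lying inside and outside the unit circle, oriented from their lower end to their upper end. For $f$ analytic near $X$, put
$$
\mu_t(f)=\frac1{2\pi\ii}\bigg(\int_{\Gamma_0}G_jN\,\frac{f\,dx}{x^{i+1}}+\int_{\Gamma_-}\alpha S_0\,\frac{f\,dx}{x^{i+1}}+\int_{\Gamma_+}\beta N\,\frac{f\,dx}{x^{i+1}}\bigg).
$$
The point of this definition is that all three arcs stay away from $x=1$, so that Proposition~\ref{factors}(a) applies uniformly on them. For $t<1$, we can move $\Gamma_-$ and $\Gamma_+$ back to the unit circle. By~\eqref{split}, this gives
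$$
\mu_t(1)=S_{i,j}(t).
$$
If $f=x/(x-\xi)$, with $\xi\in\Delta$ and $|\xi|<1$, the same deformation meets one pole, and gives
\begin{equation}\label{mu}
\xi^i\,\mu_t\Big(\frac x{x-\xi}\Big)=\sum_{k\ge i}S_{k,j}(t)\,\xi^k-\alpha(\xi,t)S_0(\xi;t).
\end{equation}

\subsection{Transcendence}

\begin{Propo}\label{transc}
The sum $V(i,j)=\sum_{k<i}S_{k,j}(1)$ is finite and positive. As $t\to1$,
$$
S_{i,j}(t)=S_{i,j}(1)-\frac{V(i,j)}{2\omega}\Big(\sqrt\eps+\frac h{2\pi}\,\eps\log\eps\Big)+O(\eps).
$$
\end{Propo}
A function with such an expansion has no Puiseux series at $t=1$. So this proves Part~2 of Theorem~\ref{main}.

\medskip
\proof Insert~\eqref{form} into $\mu_t(1)$. Since $\Theta^2=O(\eps)$, we obtain the announced expansion, with $V(i,j)$ replaced by the finite number $\lim_{t\to1}\mu_t(x/(1-x))$. To identify this number, let $\xi\to1$ in~\eqref{mu} and use~\eqref{split}:
$$
\mu_t\Big(\frac x{1-x}\Big)=\sum_{k<i}S_{k,j}(t)-\beta(1,t)N(1;t).
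$$
The last term tends to $0$ by Proposition~\ref{factors}(b). The sum tends to $V(i,j)$ by monotone convergence.

If $j=0$, then $i\ge1$ and $V(i,0)\ge S_{0,0}=1$. If $j>0$, take any walk from the origin to $(i-1,j)$, and reorder its steps by decreasing height. The new walk stays above the $x$-axis after its start, so $V(i,j)\ge S_{i-1,j}(1)>0$. The case $j<0$ is symmetric. \qed

\noindent{\bf Remark: the coefficients.}
The points $t$ of the unit circle for which $K$ vanishes somewhere on the torus form a finite group, of order $\tau$ say. The series $S_{i,j}$ is a power of $t$ times a series in $t^\tau$, and it is analytic at all other points of the unit circle. By~\eqref{form}, the above expansion holds for $|\arg\eps|<\pi$, and its error term is a multiple of $\eps$ plus $O(\eps^{3/2}\log\eps)$. Singularity analysis~\cite{FO} then gives, for $n$ in the relevant class modulo $\tau$,
$$
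[t^n]S_{i,j}=\frac{\tau\,V(i,j)}{4\omega\sqrt\pi}\ n^{-3/2}\Big(1-\frac h{\sqrt{\pi n}}+O\Big(\frac{\log n}n\Big)\Big).
$$
As a check, take $\St=\{-1,1\}\times\{-1,k\}$ with $k$ even, and $(i,j)=(1,0)$. Then $\tau=2(k+1)$, $V=1$, $\omega=1/\sqrt2$ and $h=\sqrt2\,(k-1)/(3\sqrt k)$. Both terms agree with the estimate obtained in the proof of~\cite[Proposition~22]{BM}.

\subsection{D-finiteness}
For $j=0$, the series $S_{i,j}$ is D-finite by Proposition~\ref{facto}. For $j\ne0$ we need three lemmas.

\begin{Lemma}\label{runge}
Assume that $S_{i,j}$ is D-finite. Then there exist $m\ge1$, $t_0<1$ and functions $e_k(t)$ such that, for $t_0<t<1$ and $x\in\Delta$ with $|x|<1$,
\begin{equation}\label{rigid}
\alpha(x,t)S_0(x;t)=\sum_{k\ge i}S_{k,j}(t)\,x^k+\sum_{k=i-m+1}^{i-1}e_k(t)\,x^k .
\end{equation}
\end{Lemma}
\proof Let $M(x)=\exp(4\pi\ii\rho(x,\eps))$. By~\eqref{form}, turning twice around $\eps=0$ multiplies each of the three integrands of $\mu_t$ by the same function $M$. After $2n$ turns, $S_{i,j}=\mu_t(1)$ has therefore become $\mu_t(M^n)$. These continuations lie in a finite-dimensional space, on which the double turn acts linearly. So there is a nonzero polynomial $\chi$, with constant coefficients, such that
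$$
\mu_t\big(\chi(M)M^n\big)=0\qquad\hbox{for all $n\ge0$ and all small $\eps>0$.}
$$
We may assume that $1$ is a root of $\chi$. Let $m$ be its multiplicity.

By~\eqref{rho}, $(M-1)/\eps$ converges to a nonzero multiple of $x/(1-x)$, uniformly on a closed disc of $\ps$ slightly larger than $X$. Hence, for small $\eps$, the function $M$ is injective near $X$. Also $M(X)$ is close to $1$, and $M(0)=1$. Thus the only zero of $\chi(M)$ on $X$ is $x=0$, and it has order $m$.

The set $M(X)$ is a closed Jordan domain. By Runge's theorem, every function analytic near $X$ is a uniform limit on $X$ of polynomials in $M$. Consequently $\mu_t(f)=0$ whenever $f$ is analytic near $X$ and vanishes to order at least $m$ at $0$. In other words, $\mu_t(f)$ is a linear function of the first $m$ Taylor coefficients of $f$ at $0$. Apply this to $f=x/(x-\xi)=-\sum_{n\ge1}(x/\xi)^n$. Then $\mu_t(f)$ is a linear combination of $\xi^{-1},\ldots,\xi^{1-m}$, and~\eqref{mu} gives the result. \qed

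\begin{Lemma}\label{indep}
For distinct $x_1,\ldots,x_m\in(0,1)$, the series $S_0(x_l;t)$ are linearly independent over the field of algebraic functions of $t$.
\end{Lemma}
\proof Continue a relation $\sum_lq_l(t)S_0(x_l;t)=0$, inside the unit disc, to a neighbourhood of $t=1$. Choose an even integer $e>0$ such that all the $q_l$ are Laurent series in $\eps^{1/e}$. Turning $en$ times around $\eps=0$ gives
$$
\sum_lq_l(t)S_0(x_l;t)\,\exp\big(2\pi\ii e\rho(x_l,\eps)\big)^n=0\qquad\hbox{for all }n\ge0 .
$$
By~\eqref{rho}, the $m$ exponentials are distinct for small $\eps>0$. This Vandermonde system forces $q_l=0$ for all $l$. \qed

\begin{Lemma}\label{puiseux}
Let $j>0$ and fix $x>0$. Assume that the Puiseux expansion of $\alpha(x,t)$ at $t=0$ has only integer exponents. Then the only nonzero heights are $-c$ and $d$, and $j=c$.
\end{Lemma}
\proof The substitution $t\mapsto t/(1-tA_0)$ removes the steps of height $0$ and multiplies $r_-$ and $r_+$ by a common factor. So we may assume $A_0=0$. Let $k$ be the smallest height above $-c$, and let $k'$ be the largest height below $d$. Put $p=1+k/c$ and $q=1-k'/d$. Since the weights are positive, the equation $tP=1$ gives
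$$
Y_-=(tA_{-c})^{1/c}(1+\kappa_1t^p+\cdots),\qquad 1/Y_+=(tA_d)^{1/d}(1+\kappa_2t^q+\cdots),
$$
with $\kappa_1,\kappa_2>0$. Hence $r_-=1/c+p\kappa_1t^p+\cdots$ and $-r_+=1/d+q\kappa_2t^q+\cdots$. Substituting in~\eqref{alpha},
$$
\alpha=\frac{d\,(tA_{-c})^{-j/c}}{c+d}\bigg(1-\Big(j-c\,\frac{c+k}{c+d}\Big)\kappa_1t^p-\frac{cd}{c+d}\,q\kappa_2t^q+o(t^{\min(p,q)})+O(t^{j/c+j/d})\bigg).
$$
The leading term shows that $j$ is a multiple of $c$, so that $j\ge c$.

Suppose that there is a third nonzero height. Then $k<d$, so the coefficients of $t^p$ and $t^q$ are both negative and cannot cancel. Moreover $k<0$ or $k'>0$, so that $0<\min(p,q)<1<j/c+j/d$. Thus $\alpha$ has a non-integer exponent, a contradiction.

So the heights are $-c$ and $d$. They are coprime and $(c,d)\ne(1,1)$, hence $c\ne d$. Now $p=1+d/c$ and $q=1+c/d$, and $1<\min(p,q)<2$. If $j\ge2c$, both coefficients are again negative and $j/c+j/d>2$, which gives the same contradiction. Therefore $j=c$. \qed

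\noindent{\bf Proof of Part 3 of Theorem~\ref{main}.} By symmetry, assume $j>0$.

We first record an identity, valid when the only nonzero heights are $-c$ and $d$. The constant terms in $y$ of $K\cdot(1/K)$ and of $y\,\partial_y\log K$ are $1$ and $0$. This reads
$$
(1-tA_0)B-tA_{-c}G_c-tA_dG_{-d}=1,\qquad cA_{-c}G_c=dA_dG_{-d}.
$$
Eliminating $G_{-d}$ and multiplying by $N$, we get
\begin{equation}\label{two}
S_c=\frac d{c+d}\ \frac{(1-tA_0)S_0-N}{tA_{-c}} .
\end{equation}

Assume that the three conditions of Part~3 hold. Then $j=c$, and $A_{-c}$ is a multiple of $x^a$ with $i>-a$. The series $N/A_{-c}$ contains no exponent of $x$ larger than $-a$. By~\eqref{two}, $S_{i,c}$ is thus a finite linear combination of series $S_{k,0}$, with coefficients in $\rs[1/t]$. So it is D-finite.

Conversely, assume that $S_{i,j}$ is D-finite, so that~\eqref{rigid} holds. Pick $t_1\in(t_0,1)$, and $m$ distinct points $x_l$ in $\Delta\cap(x_-(t_1),1)$. There are nonzero constants $\gamma_l$ such that $\sum_l\gamma_lx_l^k=0$ for the $m-1$ exponents $i-m<k<i$. Hence
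$$
\sum_l\gamma_l\,\alpha(x_l,t)\,S_0(x_l;t)=\sum_l\gamma_l\sum_{k\ge i}S_{k,j}(t)\,x_l^k .
$$
This holds for $t_0<t\le t_1$. Since $(x_l,t)\in\cD$ for $0<t\le t_1$, it extends to this whole interval by analyticity. The right-hand side and the series $S_0(x_l;t)$ are analytic at $t=0$. Turn once around $t=0$, and let $\widetilde\alpha_l$ be the resulting branch of $\alpha(x_l,t)$. Subtracting the two identities gives
$$
\sum_l\gamma_l\big(\alpha(x_l,t)-\widetilde\alpha_l(t)\big)S_0(x_l;t)=0 .
$$
By Lemma~\ref{indep}, $\alpha(x_1,t)=\widetilde\alpha_1(t)$. So $\alpha(x_1,t)$ is a Laurent series in $t$. By Lemma~\ref{puiseux}, the nonzero heights are $-c$ and $d$, and $j=c$.

Now~\eqref{two} applies, and the uniqueness of~\eqref{split} gives
$$
\alpha=\frac d{c+d}\,\frac{1-tA_0}{tA_{-c}},\qquad \beta=-\frac d{c+d}\,\frac1{tA_{-c}} .
$$
By~\eqref{rigid}, $\alpha$ has no pole with $0<|x|<1$, for any $t\in(t_0,1)$. By~\eqref{split} and~\eqref{rigid},
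$$
\beta N=\sum_{k<i}S_{k,j}x^k-\sum_{k=i-m+1}^{i-1}e_kx^k .
$$
Hence $\beta$ has no pole with $1\le|x|<\infty$, and $\beta=O(x^{i-1})$ at infinity. It follows that $A_{-c}$ has no nonzero root. So it is a multiple of some $x^a$, and $-a\le i-1$. These are the remaining two conditions. \qed

\section{Two examples}

\noindent{\bf Half-lines of rational slope.} Let $p\ge0$ and $q>0$ be coprime. Consider walks on the ordinary square lattice that avoid the lattice points of the half-line $\{(x,px/q):x\le0\}$. As explained in~\cite[Section~9.2]{BM}, they correspond to the steps $\pm(1,-p)$ and $\pm(0,q)$. It is asked there whether the slopes $0$ and $1$ are the only algebraic cases. They are. For any other slope there are four nonzero heights. By Theorem~\ref{main}, the length generating function is then not D-finite. For a fixed endpoint off the half-line, the series is always transcendental. It is D-finite exactly when the endpoint lies on the opposite half-line.

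\medskip
\noindent{\bf An exceptional model.} Let $\St=\{(0,-1),(1,2),(-1,2)\}$, with unit weights. Formula~\eqref{two} gives
$$
S_{i,1}(t)=\frac2{3t}\,S_{i,0}(t)\qquad\hbox{for }i\ge1 .
$$
For instance, $S_{1,0}=3t^3+\cdots$ and $S_{1,1}=2t^2+\cdots$. These two rows of series are D-finite and transcendental. No other point outside $\cH$ has a D-finite series. For $\St=\{-1,1\}\times\{-1,2\}$, on the other hand, each height is shared by two steps, and only the $S_{i,0}$ are D-finite.

\section{Further directions}

The series $L$, $S_0$ and $S$ are exponentials of D-finite series, and so they satisfy polynomial differential equations. We do not know whether this is true of the series $S_{i,j}$ that are not D-finite.

Our results concern walks whose {\em vertices} avoid $\cH$. If the edges are also forbidden to cross $\cH$, as proposed in~\cite[Section~9.3]{BM}, then Proposition~\ref{facto} is no longer available, and we have no classification.

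Finally, Proposition~\ref{facto} has an analogue for walks in higher dimension that avoid a half-line~\cite[Section~9.4]{BM}. There $B$ is D-finite but usually not algebraic. The arguments of Lemmas~\ref{bounded} and~\ref{puiseux} rely on algebraicity, and would have to be replaced.

\end{document}
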